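\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathbf i}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\U}{\mathrm U}
\newcommand{\rO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

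\title[The complete Fourier expansion]{The complete Fourier expansion of theta series for generalized special cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi constructed cohomology-valued theta series for $\U(p,q)$, $\Sp(2n,\R)$ and $\rO^*(2n)$. On compact quotients he showed that the non-degenerate Fourier coefficients of one signature are generalized special cycles, multiplied by a function known only asymptotically. We compute every Fourier coefficient exactly, including the degenerate ones. The quotient need not be compact, and the result holds for all seven families of real groups that occur in dual pairs of type I. For the three families treated by Shi, the function is elementary and all the classes are algebraic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Generalized special cycles}
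Let $\DD$ be $\R$, $\C$ or $\H$, and let $V$ be a space of column vectors over $\DD$ with the form $(v,v')=v^\dagger Sv'$. Its isometry group $G$ is one of the following.
\[
\begin{array}{l|c|c|c|c|l}
G&\DD&S&y&m&G'\\ \hline
\U(p,q)\ \text{(case A)}&\C&I_{p,q}&I_{r,s}&r+s&\U(m,m)\\
\Sp(2n,\R)\ \text{(case B)}&\R&J_n&J_r&2r&\SO(m,m)\\
\rO^*(2n)\ \text{(case C)}&\H&iI_n&iI_r&r&\Sp(m,m)\\
\Sp(p,q)&\H&I_{p,q}&I_{r,s}&r+s&\rO^*(4m)\\
\Sp(2n,\C)&\C&J_n&J_r&2r&\SO(2m,\C)\\
\rO(p,q)&\R&I_{p,q}&I_{r,s}&r+s&\Sp(2m,\R)\\
\rO(n,\C)&\C&I_n&I_r&r&\Sp(2m,\C)
\end{array}
\]
Here $J_n$ is the standard symplectic matrix of size $2n$. The symbol $\dagger$ is the transpose for $\Sp(2n,\C)$ and $\rO(n,\C)$, and the conjugate transpose $*$ otherwise. We call $G$ \emph{orthogonal} if it is in one of the last two rows.

The $m\times m$ matrix $y$ fixes the type of the cycles. We assume $p,q,m\ge1$, $0\le r\le p$ and $0\le s\le q$. We assume $r\le n$ for $\Sp(2n,\R)$ and $\Sp(2n,\C)$, and $r<n$ for $\rO^*(2n)$ and $\rO(n,\C)$. In every row the largest allowed values give cycles of dimension zero.

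Put $\V=V^m$, and let $H\subset\GL_m(\DD)$ be the compact unitary group. The Gram matrices $\beta=(x,x)$, $x\in\V$, lie in the space $\fb$ of $m\times m$ matrices having the same $\dagger$-symmetry as $S$. Write $\hat\beta=(\beta^*\beta)^{1/2}$ and $\|\beta\|=\tr\hat\beta$. We call $\beta$ \emph{standard} if $\beta=y\hat\beta$, and \emph{admissible} if $h^\dagger\beta h$ is standard for some $h\in H$. When $S=I_{p,q}$, admissibility means that $\beta$ has at most $r$ positive and at most $s$ negative eigenvalues. In the other four cases every $\beta$ is admissible.

Let $D=G/K$ be the symmetric space. If the columns of $x$ span a non-degenerate subspace $U$, the majorant norm of $x$ is minimal along a copy $D_x\subset D$ of the symmetric space of $U^\perp$. This is one of the subspaces $D_{U,z'}$ of \cite{Shi}. Let $d$ be its real codimension when $(x,x)=y$.

Let $\Gamma$ be a torsion-free arithmetic subgroup of the identity component $G^0$, and put $M=\Gamma\backslash D$. We do not assume that $M$ is compact. Let $\Lambda\subset\V$ come from a $\Gamma$-stable coset of a lattice, and put $\Lambda_\beta=\{x\in\Lambda:(x,x)=\beta\}$. If the ground field has further Archimedean places, we assume as in \cite{Shi} that the group is compact there. The Gaussians at those places are constant on $\Lambda_\beta$, and we suppress them. The only property of $\Lambda_\beta$ that we use, besides $\Gamma$-stability, is that its number of points in a ball grows polynomially with the radius.

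A closed form $\varphi$ on $D$ with values in the Weil representation $(\omega,\mathcal S(\V))$, invariant under $G^0$, gives a theta series
\[
\theta(g')=\sum_\beta\theta_\beta(g'),\qquad
\theta_\beta(g')=\sum_{x\in\Lambda_\beta}\omega(g')\varphi(x).
\]
It is an automorphic function on the metaplectic cover $\tilde G'$, with values in closed forms on $M$.

In cases A, B and C, with $M$ compact, Shi \cite{Shi} constructed such a $\varphi$ and proved that $[\theta_\beta(g')]=\kappa(g',\beta)\,\mathrm{PD}[C_\beta]$ for non-degenerate admissible $\beta$. Here $C_\beta$ is the sum of the images of the $D_x$, $x\in\Gamma\backslash\Lambda_\beta$. He found the leading asymptotic term of $\kappa$, which shows that $\kappa$ is not identically zero. He left open the value of $\kappa$ and the meaning of all the other coefficients. We settle both questions, for all seven families.

\begin{theorem}\label{thm:form}
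In each of the seven cases, the $d$-form $\varphi$ defined in \eqref{eq:phi} is closed. The span $\E$ of its translates $\varphi^h(x)=\varphi(xh)$, $h\in H$, is stable under the maximal compact subgroup $\tilde K'$ of $\tilde G'$. In cases A, B and C, $\varphi$ is a nonzero constant multiple of Shi's form.
\end{theorem}

For admissible $\beta$ we define in Section \ref{ss:ZW} a closed current on $M$,
\[
Z(\beta)=\sum_x\delta_{D_x}\wedge\fs_x ,
\]
where $x$ runs over the elements of $\Lambda_\beta$ with non-degenerate span and $\fs_x$ is an explicit invariant form on $D_x$. If $\beta$ is non-degenerate, then $\fs_x=1$ and $Z(\beta)=C_\beta$. In cases A, B and C, $\fs_x$ is up to sign a Schubert polynomial in the Chern forms of the tautological bundles, so $[Z(\beta)]$ is a rational algebraic class. We also define a linear functional $W_\beta$ on $\E$, by the explicit integral \eqref{eq:W}.

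Every element of $\tilde G'$ has the form $g'=n(b)m(a)k'$ with $k'\in\tilde K'$. The Siegel parabolic acts by
\[
\omega(n(b)m(a))\psi(x)=e^{\pi i\langle b,(x,x)\rangle}\mu(a)\psi(xa),
\]
where $\mu$ is a character of the cover of $\GL_m(\DD)$ and $|\mu(a)|^2$ is the modulus of $a$ on $\V$.

\begin{theorem}\label{thm:main}
For every $\beta\in\fb$ and $\psi\in\E$ we have, in $H^d(M,\C)$,
\[
\Big[\sum_{x\in\Lambda_\beta}\psi(x)\Big]=
\begin{cases}
W_\beta(\psi)\,[Z(\beta)]&\text{if $\beta$ is admissible},\\
0&\text{otherwise}.
\end{cases}
\]
Consequently $[\theta(g')]=\sum_{\beta\ \mathrm{admissible}}\kappa(g',\beta)[Z(\beta)]$, where
\begin{equation}\label{eq:kappa}
\kappa(n(b)m(a)k',\beta)=\pm\, e^{\pi i\langle b,\beta\rangle}\mu(a)\,W_{a^\dagger\beta a}(\omega(k')\varphi).
\end{equation}
The sign compares the orientations chosen for $\beta$ and for $a^\dagger\beta a$. It is $+$ in cases A, B and C.
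\end{theorem}

In cases A, B and C, a non-degenerate admissible $\beta$ has eigenvalues $\lambda_1,\dots,\lambda_r$, $-\mu_1,\dots,-\mu_s$ (case A) or $\pm i\lambda_1,\dots,\pm i\lambda_r$ (cases B and C), with all $\lambda_i,\mu_j>0$. In the three cases respectively, put
\begin{gather*}
\Delta(\beta)=\prod_{i,j}(\lambda_i+\mu_j),\quad \prod_{i<j}(\lambda_i+\lambda_j),\quad \prod_{i\le j}(\lambda_i+\lambda_j),\\
k=p+q-r-s,\quad n-r+1,\quad n-r-1 .
\end{gather*}
Let $\Pi$ be the polynomial $\Pi(b)=\det\big(\tfrac12(1+b^*y)\big)^k$ on $\fb$, where $\det$ is the reduced norm in case C.

\begin{theorem}\label{thm:value}
Let $\beta$ be admissible.
\begin{enumerate}
\item If $\beta$ is non-degenerate, or $G$ is not orthogonal, or $Z(\beta)\ne0$, then $W_\beta\neq0$. Thus for \emph{every} $g'$ the function $k'\mapsto\kappa(g'k',\beta)$ on $\tilde K'$ is nonzero. If $\beta$ is non-degenerate and standard, then $W_\beta(\varphi)>0$.
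\item In cases A, B and C, $e^{\pi t\|\beta\|}W_{t\beta}(\psi)$ is a polynomial in $1/t$ for each $\psi\in\E$. If $\beta$ is non-degenerate, then
\[
W_\beta(\varphi)=\Pi\Big(-\frac1\pi\nabla_\beta\Big)\,\frac{e^{-\pi\|\beta\|}}{\Delta(\beta)} .
\]
\end{enumerate}
\end{theorem}

For example, let $r=s=1$, $\beta=\mathrm{diag}(\lambda_1,-\mu_1)$, $t=\lambda_1+\mu_1$ and $k=p+q-2$. For $\U(p,q)$ and $\rO(p,q)$ respectively, $W_\beta(\varphi)$ equals
\[
\frac{e^{-\pi t}}{t}\sum_{j=0}^k\frac{k!}{(k-j)!}\,(2\pi t)^{-j}
\qquad\text{and}\qquad
\sqrt2\int_\R(\cosh u)^k\,e^{-\pi t\cosh 2u}\,du .
\]

\subsection{Related works}
When $S=I_{p,q}$ and $s=0$, $\varphi$ is the form of Kudla and Millson. Theorem \ref{thm:main} then recovers the Fourier expansion of \cite{KM90}, with $\fs_x$ a power of the Euler form. Shi's form is built from the holomorphic cocycles of Anderson \cite{Anderson}, and our polynomial $P$ is a uniform version of that construction. An extension of Shi's theorem to the last four rows of the table, joint with Millson, is announced in \cite{Shi}. To our knowledge it has not appeared.

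Garc\'ia, Greer and Iribar L\'opez \cite{GGI}, and Yao \cite{Yao}, recently proved cohomological modularity of the Noether--Lefschetz cycles on $\mathcal A_g$. Those cycles are covered by the product of the symmetric spaces of $U$ and $U^\perp$ with $\dim U=2$, so they differ from ours. Our results concern the cohomology of $M$ only. They do not address compactifications or Chow groups. Modularity in the Chow group is listed as open in \cite{GT} already for $\U(p,q)$ with $s=0$.

Several ideas in the proof come from elsewhere. Proposition \ref{prop:crofton} is a variant of the description of the Euler form as an average of random zero currents \cite{NS}. For $s=0$ it is related to the superconnection construction of \cite{Garcia}. Section \ref{s:thom} combines the Thom form argument of \cite{KM88} with primitives obtained from a gradient flow, as in \cite{HL}. Lemma \ref{lem:laplace} is an elementary case of the Borel summability of saddle point integrals \cite{Pham}. The function $e^{-\pi\|\beta\|}/\Delta(\beta)$ is known as the transform of an elliptic orbit \cite{Rossmann}.

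\subsection{Sketch of the proof of the main theorems}
The gradient flow of the majorant shows that vectors with degenerate span contribute an exact form. It reduces the remaining terms to the integrals of $\varphi(x)$ over the fibers of $D\to D_x$.

We do not compute these integrals on $D$. As functions of the scale of $x$, they are determined by their full asymptotic expansions, and those expansions can be read off on the compact dual of $D$. There $\varphi$ becomes a Gaussian average of integration currents over copies of a single cycle. The total mass of this average is an integral over the compact symmetric space $H\cdot y$. Passing back to the noncompact side gives $W_\beta$.

\subsection{Outline of the paper}
Section \ref{s:cycles} describes the cycles and their compact duals. Section \ref{s:form} constructs $\varphi$, proves Theorem \ref{thm:form}, and defines $Z(\beta)$ and $W_\beta$. Section \ref{s:thom} reduces the Fourier coefficients to fiber integrals, which are evaluated in Section \ref{s:fiber}. Section \ref{s:proof} proves Theorems \ref{thm:main} and \ref{thm:value}.

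\subsection{Notations and conventions}
We write $\tr$ for the real part of the trace. On any space of matrices, $\langle a,a'\rangle=\tr(a^*a')$ and $|a|^2=\langle a,a\rangle$. All metrics and volumes come from this inner product. The imaginary unit of a complexification such as $\V_\C=\V\otimes_\R\C$ is written $\ii$, and real bilinear forms are extended bilinearly. Currents are regarded as generalized differential forms, and normal directions are oriented first. The letter $C$ denotes positive constants.

\section{Generalized special cycles}\label{s:cycles}

\subsection{Involutions}
Let $K$ be the group of unitary matrices in $G$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\fp$ and base point $z_0\in D$. Put $\vartheta v=\overline{Sv}$ for the two complex groups, and $\vartheta v=Sv$ otherwise. Then $(\vartheta v,v)=|v|^2$, and $\fp$ consists of the Hermitian matrices that anticommute with $\vartheta$. For $b\in\fb$ put
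\[
Q_b(x)=\langle b,(x,x)\rangle=\langle x,\iota_bx\rangle,\qquad \iota_bx=\vartheta(xb^*).
\]
The operator $\iota_b$ is symmetric, commutes with $K$ and anticommutes with $\fp$. It is an involution when $b$ is unitary. Write $Q=Q_y$ and $\iota=\iota_y$, and let $\V=\V_+\oplus\V_-$ be the eigenspace decomposition of $\iota$. We have
\begin{equation}\label{eq:right}
\iota\,\iota_bx=x\,b^*y .
\end{equation}

Conjugation by $\iota$ preserves the algebra $M_m(\DD)$ of right multiplications. Let $\fl$ be the subalgebra commuting with $\iota$, let $L=\fl^\times$, and let $a\mapsto a_0$ be the projection onto $\fl$ along the anticommuting elements. Let $\fh_1$ be the space of elements of $\fh=\mathrm{Lie}\,H$ that anticommute with $\iota$. Write $\fb=\fb_0\oplus\fb_1$, according as $\iota_b$ commutes or anticommutes with $\iota$. The map $b\mapsto b^*y$ identifies $\fb_0$ with the Hermitian elements of $\fl$, and $\fb_1$ with $\fh_1$.

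Let $H$ act on $\fb$ by $Q_{h\cdot b}(x)=Q_b(xh)$. The orbit $Y=H\cdot y=H/(H\cap L)$ is a compact symmetric space, which we give the metric of its tangent space $\fh_1$.

Let $\check G\subset\GL(\V_\C)$ be the compact group generated by $K$ and $\exp(\ii\fp)$, and put $\check D=\check G/K$. We identify the tangent spaces of $D$ and $\check D$ at their base points by $\xi\mapsto\ii\xi$. The group $\check G$ preserves every $Q_b$ and the real form $\check\V=\V_+\oplus\ii\V_-$. On $\check\V$ the form $Q$ is positive definite, and $Q_u$ is purely imaginary for $u\in\fb_1$.

These objects are listed below. The first row covers the three groups with $S=I_{p,q}$.
{\small\[
\begin{array}{c|c|c|c|c}
&\V_+&L&Y&\check D\\ \hline
I_{p,q}&M_{p,r}(\DD)\oplus M_{q,s}(\DD)&\GL_r(\DD)\times\GL_s(\DD)&\Gr_r(\DD^m)&\Gr_q(\DD^{p+q})\\
\Sp(2n,\R)&M_{n,r}(\C)&\GL_r(\C)&\rO(2r)/\U(r)&\Sp(n)/\U(n)\\
\rO^*(2n)&M_{n,r}(\C)&\GL_r(\C)&\Sp(r)/\U(r)&\SO(2n)/\U(n)\\
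\Sp(2n,\C)&M_{n,r}(\H)&\GL_r(\H)&\U(2r)/\Sp(r)&\Sp(n)\\
\rO(n,\C)&M_{n,r}(\R)&\GL_r(\R)&\U(r)/\rO(r)&\SO(n)
\end{array}
\]}
In each case $K$ acts on $\V_+$ by left multiplication, through the full unitary group of each summand. Hence $K$ is transitive on the elements of $\V_+$ with a given Gram matrix, and $K\times L$ is transitive on the injective elements. Fix the obvious $w_0\in\V_+$ with $w_0^*w_0=1$. Its Gram matrix is $y$.

\subsection{The majorant}
For $x\in\V$ put $f_x(gz_0)=\langle g^{-1}x,g^{-1}x\rangle$. Let $U$ be the span of the columns of $x$, and let $\beta=(x,x)$.

\begin{lemma}\label{lem:gradient}
We have $|\nabla f_x|\le2f_x$, $0\le\nabla^2f_x\le4f_x$ and
\[
|\nabla f_x|^2\ge 2\big(f_x^2/m-|\beta|^2\big).
\]
If $f_x$ has a critical point, then $U$ is non-degenerate.
\end{lemma}

\begin{proof}
We may work at $z_0$. The first two derivatives of $f_x$ along $e^{t\xi}z_0$ are $-2\langle\xi,xx^*\rangle$ and $4|\xi x|^2$, which gives the first two bounds. The projection of $xx^*$ to $\fp$ is $\frac12(xx^*-\vartheta xx^*\vartheta^{-1})$. Its squared norm is $\frac12(|x^*x|^2-|\beta|^2)$, and $|x^*x|^2\ge|x|^4/m$. This gives the third bound. If the projection vanishes, then $U$, being the image of $xx^*$, is stable under $\vartheta$. It is therefore non-degenerate.
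\end{proof}

Call $x$ \emph{centered} if $\iota_{y'}x=x$ for some unitary $y'\in\fb$. Every $x$ with non-degenerate span is a $G$-translate of a centered element. Indeed, in this case $\ker x=\ker\beta$. Write $\beta=y'\hat\beta$ with $y'\in\fb$ unitary, choosing $y'$ on $\ker\beta$ so that $(\DD^m,y')$ embeds in $V$. There is then a $w$ with $w^*w=1$ and $(w,w)=y'$. The element $w\hat\beta^{1/2}$ is fixed by $\iota_{y'}$ and has the same kernel and Gram matrix as $x$, so Witt's theorem applies. If $\beta$ is standard, we may use
\[
x_\beta=w_0\hat\beta^{1/2}\in\V_+ .
\]

Let $x$ be centered, so that $|x|^2=\|\beta\|$. Its stabilizer $G_x$ is the isometry group of $U^\perp$ and is stable under the Cartan involution. Put $K_x=K\cap G_x$ and $D_x=G_xz_0$. Write $\fp=\fn\oplus\fp_x$, where $\fp_x=\{\xi:\xi x=0\}$ and $\fn=\fp_x^\perp$. By \cite[Ch.~I, Theorem 14.6]{Helgason}, the map $(g,\xi)\mapsto ge^\xi z_0$ identifies $G_x\times_{K_x}\fn$ with $D$. Let $\varpi:D\to D_x$ be the projection. The differential of this map at $(1,\xi)$, translated back to $z_0$, is
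\begin{equation}\label{eq:T}
T_\xi=\frac{\sinh\ad\xi}{\ad\xi}\ \text{ on }\fn,\qquad T_\xi=\cosh\ad\xi\ \text{ on }\fp_x .
\end{equation}
Since $\xi$ anticommutes with $\iota_{y'}$,
\begin{equation}\label{eq:cosh}
f_x(ge^\xi z_0)=\langle x,\cosh(2\xi)x\rangle=\sum_{j\ge0}\frac{4^j}{(2j)!}\,|\xi^jx|^2 .
\end{equation}
Thus $D_x$ is the set where $f_x$ is minimal. By translation, $D_x$ and $\varpi$ are defined whenever $U$ is non-degenerate.

The formula defining $f_x$ also makes sense on $\check D$. For $g\in\check G$ write $g^{-1}x=v_++\ii v_-$, with $v_\pm$ in the eigenspaces of $\iota_{y'}$ on $\V$. Then $|v_+|^2+|v_-|^2=\|\beta\|$ and $f_x(gK)=|v_+|^2-|v_-|^2$. So the \emph{maximum} of $f_x$ on $\check D$ is $\|\beta\|$. It is attained where $v_-=0$, and there $v_+\in Kx$. Hence the set of maxima is the compact dual $\check D_x=\check G_x/K_x$ of $D_x$. A tubular neighborhood of $\check D_x$, with projection again written $\varpi$, is described by \eqref{eq:T} and \eqref{eq:cosh} with $\ii\xi$ in place of $\xi$.

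\section{Special Schwartz classes}\label{s:form}

\subsection{The form $\varphi$}
For $w\in\V_+$ consider the complex
\[
\fp\xrightarrow{\ \xi\mapsto\xi w\ }\V_-\xrightarrow{\ \partial_w\ }\fb_1\longrightarrow0,\qquad \partial_wv=(v,w)+(w,v).
\]
It is exact when $w$ is injective. Indeed, the Gram map is then a submersion at $w$ with fiber $Gw$, and our complex is the odd part of the resulting exact sequence $\mathfrak g\to\V\to\fb\to0$. In particular $d=\dim\V_--\dim Y$.

Orient $\V_-$ and $\fb_1$. Whenever $\partial_w$ is surjective, define $P(w)\in\wedge^d\fp^*$ by
\[
P(w)(\xi_1,\dots,\xi_d)=\frac{\det(\xi_1w,\dots,\xi_dw,v_1,v_2,\dots)}{\det(\partial_wv_1,\partial_wv_2,\dots)},
\]
where the $v_j$ lift a basis of $\fb_1$. The quotient does not depend on the $v_j$. For injective $w$, $P(w)$ is a nonzero multiple of the conormal volume form of $D_w$ at $z_0$.

\begin{lemma}
$P$ extends to a homogeneous polynomial on $\V_+$ of degree $d-\dim Y$.
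\end{lemma}

\begin{proof}
$P$ is rational and homogeneous of this degree, and it is regular at each complex point where $\partial_w$ is surjective. So it suffices to show that surjectivity fails only in codimension at least two. After complexification, $\partial_w$ is a sum of one or two copies, in independent variables, of one of the following maps.
\begin{enumerate}
\item If $S=I_{p,q}$, the map $(v_1,v_2)\mapsto v_1^tw_2+w_1^tv_2$. It is surjective if either $w_1$ or $w_2$ is injective.
\item If $S=J_n$, the map $v\mapsto v^tw-w^tv$ to alternating matrices. It is surjective if $\dim\ker w\le1$.
\item Otherwise, the map $v\mapsto v^tw+w^tv$ to symmetric matrices. It is surjective if the $n\times r$ matrix $w$ is injective, and here $r<n$.
\end{enumerate}
In each case the exceptional set has codimension at least two.
\end{proof}

For $k\in K$ and $\ell\in L$ the definition gives
\begin{equation}\label{eq:equiv}
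P(kw\ell)=o(k)\chi(\ell)\,k\cdot P(w),\qquad o(k)=\det(k|\V_-),\quad \chi(\ell)=\frac{\det(\ell|\V_-)}{\det(\ell|\fb_1)},
\end{equation}
where $\ell$ acts on $\fb_1$ by $u\mapsto\ell^\dagger u\ell$. Let $N$ denote the real determinant of a matrix acting on columns. In the five rows of the table in Section \ref{s:cycles}, $\chi$ is
\[
N(\ell_1)^{q-s}N(\ell_2)^{p-r},\quad N^{n-r+1},\quad N^{n-r-1},\quad N^{n-r+1/2},\quad N^{n-r-1}.
\]
It is a polynomial on $\fl$, and \eqref{eq:equiv} holds for all $\ell\in\fl$. If $G$ is not orthogonal, then $o=1$ and $\chi\ge0$. In cases A, B and C we choose the orientations so that $P(w)$ is positive for the complex orientation of the normal space.

Extend $P$ to $\V$ by $P(x)=P(x_+)$. For a polynomial $R$ on $\V$ let
\[
\mathcal HR=R\Big(\frac x2-\frac{\nabla}{4\pi}\Big)e^{-\pi\langle x,x\rangle}
\]
be the Hermite function with leading term $R(x)e^{-\pi\langle x,x\rangle}$. Define
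\begin{equation}\label{eq:phi}
\varphi(x)=c_0\,\mathcal HP(x)=C\,e^{-\pi\langle x,x\rangle}\int_{\V_+}P(x_++\ii w)\,e^{-2\pi|w|^2}dw .
\end{equation}
The constant $c_0>0$ will be fixed in Proposition \ref{prop:crofton}. We also write $\varphi(x)$ for the form on $D$ whose value at $gz_0$, $g\in G^0$, is the translate of $\varphi(g^{-1}x)$. It is equivariant under $G$ up to the sign character $o$, extended to $G$ trivially on $G^0$.

Each $\psi\in\E$ is $c_0\mathcal HP_\psi$ for a unique linear combination $P_\psi$ of $H$-translates of $P$. By \eqref{eq:equiv} there is a matrix coefficient $\tau_\psi$ of $H$ such that
\[
P_\psi(wh^{-1})=\tau_\psi(h)P(w)\qquad(w\in\V_+).
\]
Explicitly, $\tau_\varphi(h)=\chi((h^{-1})_0)$ and $\tau_{\varphi^{h_1}}(h)=\tau_\varphi(h_1^{-1}h)$. The function $|\tau_\psi|$ descends to $Y$, and so does $\tau_\psi$ if $\chi\ge0$.

\subsection{The form on the compact dual}
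For $\psi\in\E$ and $x\in\V_\C$ put $\check\psi(x)=\ii^{-\deg P}\psi(\ii x)$. In the same way as on $D$, this defines a form on $\check D$, with coefficients in the local system of $o$. We test it against forms with coefficients in the local system of $o\cdot\det_\fp$, so that the product is a density. Both local systems are trivial unless $G$ is orthogonal. Shifting the variable in \eqref{eq:phi} gives
\begin{equation}\label{eq:checkphi}
\check\varphi(x)=C\int_{\V_+}P(w)\gamma(w,x)\,dw,\qquad \gamma(w,x)=e^{\pi Q(x)-2\pi Q(w-x)} .
\end{equation}

Let $\Omega\subset\check\V$ be the set of $\check G$-translates of the injective elements of $\V_+$. It is a single orbit of $\check G\times L$. For $w\in\Omega$, let $\delta_w$ be the current of integration over
\[
\check D_w=\{gK:g^{-1}w\in\V_+\},
\]
co-oriented at $gK$ by $P(g^{-1}w)$. Let $\nu$ be the measure on $\Omega$ that is the image of $dg\otimes|P(w)|dw$ under the map $\check G\times\V_+\to\check\V$.

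\begin{proposition}\label{prop:crofton}
The Haar measure $dg$ and the constant $c_0$ can be chosen so that, for all $x\in\V_\C$ and all test forms $\alpha$,
\begin{align}
\int_{\check D}\check\varphi(x)\wedge\alpha&=\int_\Omega\delta_w(\alpha)\,\gamma(w,x)\,d\nu(w),\label{eq:crofton}\\
\int_\Omega\gamma(w,x)\,d\nu(w)&=\int_Y|\tau_\varphi(y')|\,e^{\pi Q_{y'}(x)}\,dy'.\label{eq:mass}
\end{align}
\end{proposition}

\begin{proof}
It suffices to prove each identity up to a positive constant. Since $\gamma$ is $\check G$-invariant, \eqref{eq:checkphi} shows that the left side of \eqref{eq:crofton} is
\[
C\int_{\V_+}\int_{\check G}\frac{P(w)\wedge(g^*\alpha)_{z_0}}{\vol_\fp}\,\gamma(gw,x)\,dg\,dw .
\]
Replace $g$ by $gg_1$ and average over $g_1\in\check G_w$. The fraction becomes $|P(w)|\,\delta_{gw}(\alpha)/\vol(\check D_w)$. This volume is independent of $w\in\Omega$, and \eqref{eq:crofton} follows.

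To prove \eqref{eq:mass} we first parametrize $Y$. For $u\in\fb_1$, the operator $A=\iota\iota_u$ is skew-symmetric and anticommutes with $\iota$. The operators $\ell=(1-A^2)^{-1/2}$ and $h=(1-A)\ell$ are right multiplications by elements of $L$ and $H$, which we denote by the same letters. The point $y(u)=h\cdot y$ satisfies
\[
\iota_{y(u)}=\iota\,\frac{1-A}{1+A},\qquad d\iota_{y(u)}=-2\,h^{-1}\ell\,\iota_{du}\,\ell h .
\]
This Cayley transform maps $\fb_1$ bijectively onto the set of $y'\in Y$ with $y+y'$ invertible. That set has full measure in the component of $y$. There is a second component only in case B, and $\tau_\varphi$ vanishes on it because $(h^{-1})_0$ is singular there.

The formula for the differential gives $dy'=C\det(\ell|\fb_1)\,du$. Moreover $\tau_\varphi(h)=\chi(\ell)$ and $\det(1+A)^{-1/2}=\det(\ell|\V_-)$. Therefore
\begin{equation}\label{eq:cayley}
\det(1+A)^{-1/2}\,du=C\,|\tau_\varphi(y')|\,dy' ,
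\end{equation}
and this measure is finite.

Now consider the measures on $\check\V$
\[
d\nu_\varepsilon=\Big(\int_{\fb_1}e^{-\varepsilon|u|^2-2\pi Q_u(w)}\,du\Big)dw\qquad(\varepsilon>0).
\]
They are positive, since $Q_u(w)$ is imaginary and linear in $u$. Completing the square gives
\[
\int_{\check\V}\gamma(w,x)e^{-2\pi Q_u(w)}dw=C\det(1+A)^{-1/2}e^{\pi Q_{y(u)}(x)} .
\]
By \eqref{eq:cayley}, $\int\gamma(w,x)\,d\nu_\varepsilon$ tends to a constant times the right side of \eqref{eq:mass} as $\varepsilon\to0$.

It remains to identify the limit of $\nu_\varepsilon$. The same computation with $x=0$, after a linear change of the variables $w$ and $u$, shows that for all $\ell\in L$
\begin{equation}\label{eq:laplacenu}
\lim_{\varepsilon\to0}\int e^{-2\pi Q(w\ell)}d\nu_\varepsilon=C\,\Big|\frac{\det(\ell|\fb_1)}{\det(\ell|\V)}\Big| .
\end{equation}
Taking $\ell$ scalar, we see that each sequence $\varepsilon\to0$ has a subsequence along which $\nu_\varepsilon$ converges against all continuous functions of Gaussian decay. Any limit is $\check G$-invariant and is supported where all $Q_u$, $u\in\fb_1$, vanish. The measure $\nu$ has these two properties too. By \eqref{eq:equiv}, $\int e^{-2\pi Q(w\ell)}d\nu$ is also a constant multiple of the right side of \eqref{eq:laplacenu}.

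By the first fundamental theorem of invariant theory, the $Q_b$ generate the $\check G$-invariant polynomials. (For $\rO^*(2n)$ and $\rO(n,\C)$ this uses $r<n$.) So they separate the $\check G$-orbits in $\check\V$, and a measure with the two properties above is determined by its image under the Gram map to $\fb_0$. The forms $Q(w\ell)$ fill an open subset of $\{Q_b:b\in\fb_0\}$, so \eqref{eq:laplacenu} gives the Laplace transform of that image on an open set. Hence $\nu_\varepsilon\to C\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
Each $\delta_w$ is closed, so $\check\varphi(x)$ is closed by \eqref{eq:crofton}. Let $\xi_j$ be a basis of $\fp$. Closedness of $\check\varphi$ and closedness of $\varphi$ are both equivalent to the identity $\sum_j\xi_j^*\wedge\partial_{\xi_jx}\varphi(x)=0$ on $\V_\C$. Thus $\varphi$ is closed.

The complexified Lie algebra of $K'$ acts through $\fh$ and the operators
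\begin{equation}\label{eq:kprime}
\pi Q_b(x)-\frac1{4\pi}Q_b(\nabla),\qquad b\in\fb .
\end{equation}
Under $\mathcal H$, the operator \eqref{eq:kprime} becomes the vector field $\iota_bx$ plus a constant. Since $P$ depends only on $x_+$, this vector field acts on $P$ as $\iota\iota_bx=xb^*y$ does. If $b\in\fb_0$, then $b^*y\in\fl$ acts on $P$ by a scalar. If $b\in\fb_1$, then $b^*y\in\fh$. So $\mathfrak k'\varphi\subset\E$. As $H$ normalizes $\mathfrak k'$ and meets every component of $K'$, the space $\E$ is $\tilde K'$-stable.

Finally, Shi's form is the image of a Fock cocycle $\phi^+\wedge\phi^-$ in the Schr\"odinger model \cite[Sections 4 and 5]{Shi}. It therefore equals $\mathcal HP'$, where $P'$ is obtained by replacing each Fock variable by a multiple of the corresponding coordinate. We identify his standard tuple with $w_0$. The polynomial $P'$ is $K$-equivariant. The coefficients of $\phi^\pm$ lie in the $K$-spans of the products of determinants that define them, so $P'$ depends only on $x_+$ and transforms under $L$ by $\chi$.

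The diagonal torus of $K$ preserves $w_0L$. Hence, in each of the two spans, every weight vector vanishes at $w_0$ except the defining extreme one. So $P'(w_0)$ is a nonzero multiple of the conormal volume form of $D_{w_0}$. Since $Kw_0L$ is dense in $\V_+$, $P'$ is a multiple of $P$.
\end{proof}

\subsection{The classes $Z(\beta)$ and the functionals $W_\beta$}\label{ss:ZW}
First let $\beta$ be standard and let $x=x_\beta$. A \emph{completion} of $x$ is an element $w=x+x'$, where $x'\in\V_+$ has kernel $(\ker\beta)^\perp$ and image in $U^\perp$. Then $w$ is injective and $\check D_w\subset\check D_x$. Using the Haar measure of mass one, define an invariant form $\check\fs_x$ on $\check D_x$ by
\[
\int_{\check G_x}\delta_{gw}\,dg=\delta_{\check D_x}\wedge\check\fs_x .
\]
It has degree $d-\dim\fn$ and is Poincar\'e dual to $\check D_w$ in $\check D_x$. It does not depend on $w$, because any two completions differ by $K_x$ and by positive definite elements of $L$.

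Let $H_\beta\subset H$ be the unitary group of $\ker\beta$, and put $Y_\beta=H_\beta\cdot y$. Let $\fs_x$ be the invariant form on $D_x$ whose value at $z_0$ is
\begin{equation}\label{eq:s}
\fs_x=\ii^{\,d-\dim\fn-\dim Y_\beta}\,\check\fs_x .
\end{equation}
Put $Z(x)=\delta_{D_x}\wedge\fs_x$, using the same orientation of $\fn$ on both sides. For $g\in G$ put $Z(gx)=o(g)g_*Z(x)$. This is consistent for $g\in G_x$, by \eqref{eq:equiv}.

In cases A, B and C, $\check D_w$ is a Schubert variety of $\check D_x$. So $\check\fs_x$ is a rational polynomial in the Chern forms of the tautological bundles. Curvature changes sign on passing to $D_x$. Hence $\fs_x$ is $(-1)^{\dim Y_\beta/2}$ times the same polynomial in the Chern forms on $D_x$.

For $y'\in Y$ we have $\langle y',\beta\rangle=\langle x,\iota_{y'}x\rangle\le\|\beta\|$. Equality means $\iota_{y'}x=x$. By \eqref{eq:right} this says that $y'$ agrees with $y$ on $(\ker\beta)^\perp$, that is, $y'\in Y_\beta$. The tangent space of $Y_\beta$ at $y$ is $\{\zeta\in\fh_1:x\zeta=0\}$. Let $\fn'$ be its orthogonal complement in $\fh_1$.

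In the tubular coordinates $he^\zeta\cdot y$, with $h\in H_\beta$ and $\zeta\in\fn'$, the volume of $Y$ has density $j(\zeta)$. Here $j$ is the determinant of the analogue of \eqref{eq:T}. We have $j(\ii\zeta)>0$. Indeed, the two operators in \eqref{eq:T} then commute and are positive definite, so they cannot send two orthogonal nonzero vectors to the same vector. Define
\begin{equation}\label{eq:W}
W_\beta(\psi)=\vol(Y_\beta)\int_{\fn'}\int_{H_\beta}\tau_\psi(he^{\ii\zeta})\,e^{-\pi\tr(\hat\beta\cos2\zeta)}\,j(\ii\zeta)\,dh\,d\zeta ,
\end{equation}
where $dh$ has mass one. The integral converges, because $\zeta$ is skew-Hermitian and so
\begin{equation}\label{eq:cos}
\tr(\hat\beta\cos2\zeta)=\langle e^{\ii\zeta}\cdot y,\beta\rangle=\sum_{j\ge0}\frac{4^j}{(2j)!}\,|x\zeta^j|^2 .
\end{equation}

For a general admissible $\beta$, choose $h\in H$ with $h^\dagger\beta h$ standard, taking $h=1$ if $\beta$ is already standard. This choice fixes the orientations. Put $W_\beta(\psi)=W_{h^\dagger\beta h}(\psi^{h^{-1}})$, and put $Z(x)=Z(xh)$ for $x$ with Gram matrix $\beta$ and non-degenerate span. Then $Z(\beta)$ is the sum of the $Z(x)$ over all such $x\in\Lambda_\beta$. The sum is locally finite, since $f_x=\|\beta\|$ on $D_x$.

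\begin{lemma}\label{lem:sign}
Let $\beta$ be standard with $Z(x_\beta)\ne0$. Then either $\chi\ge0$, or $H_\beta\subset L$ and $\chi=1$ on $H_\beta$.
\end{lemma}

\begin{proof}
If $w$ is a completion and $\ell\in H_\beta\cap L$, then $w\ell$ is a completion and $\delta_{w\ell}=\chi(\ell)\delta_w$. So $\chi=1$ on $H_\beta\cap L$. We may assume that $G$ is orthogonal and $H_\beta\not\subset L$. Then $H_\beta\cap L$ contains a reflection in each factor of $L$. It therefore meets every component of $L$, and $\chi\ge0$.
\end{proof}

\section{Poincar\'e dual and Thom form}\label{s:thom}

\begin{proposition}\label{prop:thom}
Let $\psi$ be a closed $G^0$-equivariant $d$-form whose coefficients are polynomials times the Gaussian. On $M$, the form $\sum_{x\in\Lambda_\beta}\psi(x)$ is cohomologous to $\sum_x\delta_{D_x}\wedge\varpi_*\psi(x)$. The second sum is over the $x\in\Lambda_\beta$ with non-degenerate span, and $\varpi_*$ is integration along the fibers.
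\end{proposition}

\begin{proof}
The term $x=0$ is the same in both sums. For $x\neq0$ write $f=f_x$, and let $\phi_t$ be the flow of $v=\nabla f/f$. By Lemma \ref{lem:gradient}, $|v|\le2$ and $|\nabla v|\le8$. So the flow is complete and $|d\phi_t|\le e^{8t}$ for $t\ge0$.

Put $R=(1+2m|\beta|^2)^{1/2}$. On $\{f\ge R\}$ we have $vf\ge f/m$, and hence $f\circ\phi_t\ge e^{t/m}f$. Since $|\psi(x)|\le Ce^{-3f}$, the integral
\[
\Xi(x)=-\int_0^\infty\phi_t^*\big(v\lrcorner\,\psi(x)\big)\,dt
\]
converges on this set and satisfies $|\Xi(x)|\le Ce^{-f}$ there. The constants do not depend on $x\in\Lambda_\beta$.

As $f$ is convex, $|\nabla f|$ does not decrease along the flow. Every non-critical point therefore enters $\{f\ge R\}$ in locally bounded time. Thus $\Xi(x)$ is defined and continuous off the critical set, and there $d\Xi(x)=\psi(x)$ as currents. The construction is $G^0$-equivariant.

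On a compact subset of $D$ we have $f_x\ge|x|^2/C$. So all but finitely many $x\in\Lambda_\beta$ satisfy $f_x\ge R$ there, and $\sum e^{-f_x}$ converges uniformly. If the span of $x$ is degenerate, $f_x$ has no critical point. The sum of $\Xi(x)$ over these $x$ is then a $\Gamma$-invariant primitive of their contribution.

For the other $x$, take a smooth function $\rho$ equal to $0$ on $(-\infty,R+1]$ and to $1$ on $[R+2,\infty)$. Put
\[
\psi_c(x)=\psi(x)-d\big(\rho(f)\,\Xi(x)\big).
\]
This is a continuous closed form supported in $\{f\le R+2\}$. By the same estimate, replacing $\psi$ by $\psi_c$ does not change the class of the sum.

The replacement does not change the fiber integral either. By \eqref{eq:T} and \eqref{eq:cosh}, the forms involved decay faster than any exponential along the fibers. So $\varpi_*\psi-\varpi_*\psi_c=\pm d\varpi_*(\rho(f)\Xi)$. This vanishes, because $G_x^0$-invariant forms on the symmetric space $D_x$ are closed.

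Let $\eta$ be a closed form on $M$ with compact support. The tubes $B_x=\{f_x\le R+3\}$ form a locally finite family, so $\Gamma_x\backslash B_x\to M$ is proper. Their fibers over $D_x$ are compact and star-shaped. The radial homotopy therefore writes $\eta$ on $\Gamma_x\backslash B_x$ as $\varpi^*(\eta|_{D_x})$ plus the differential of a compactly supported form. Unfolding, we get
\[
\int_M\sum_{x'\in\Gamma x}\psi_c(x')\wedge\eta=\int_{\Gamma_x\backslash B_x}\psi_c(x)\wedge\eta=\int_{\Gamma_x\backslash D_x}\varpi_*\psi(x)\wedge\eta .
\]
Only finitely many orbits contribute for a given $\eta$. Poincar\'e duality finishes the proof.
\end{proof}

\section{Exact evaluation of fiber integrals}\label{s:fiber}

The goal of this section is the following local statement.

\begin{theorem}\label{thm:local}
Let $\psi\in\E$, and let $x$ be centered with Gram matrix $\beta$. If $\beta$ is standard and $x=x_\beta$, then $\varpi_*\psi(x)=W_\beta(\psi)\,\fs_x$. If $\beta$ is not admissible, then $\varpi_*\psi(x)=0$.
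\end{theorem}

\subsection{Laplace integrals}
Fix $c\ge0$. By a \emph{Laplace integral} of dimension $l\ge0$ we mean a function
\[
\Phi(t)=\int_{\R^l}B(t,\xi)\,e^{-\pi t^2F(\xi)}\,d\xi\qquad(t>0)
\]
with the following properties. The amplitude $B$ is a Laurent polynomial in $t$, whose coefficients are entire in $\xi$ and grow at most exponentially on $\R^l$. The phase $F$ is entire, even and real on $\R^l$, with $F(0)=c$ and $\xi\cdot\nabla F\ge|\xi|^2/C$. The \emph{dual} of $\Phi$ is
\[
\check\Phi(t)=\int_{|\xi|<\varepsilon}B(\ii t,\ii\xi)\,e^{\pi t^2F(\ii\xi)}\,d\xi ,
\]
with $\varepsilon$ small. We write $\equiv$ for equality up to $O(e^{\pi c't^2})$ as $t\to\infty$, for some $c'<c$. The choice of $\varepsilon$ does not matter modulo $\equiv$.

\begin{lemma}\label{lem:laplace}
There is a formal Laurent series $E$ in $1/t$ such that, as $t\to\infty$,
\[
\Phi(t)\sim e^{-\pi ct^2}E(t),\qquad \check\Phi(t)\sim\ii^{\,l}e^{\pi ct^2}E(\ii t).
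\]
Two Laplace integrals with the same $c$ and $E$ are equal, even if their dimensions differ.
\end{lemma}

\begin{proof}
By the method of Laplace, the two expansions are obtained by substituting $\xi/t$ and $-\xi/t$ for $\xi$ respectively, expanding in $1/t$, and integrating term by term. The second integrand is then $\ii^l$ times the first, with $t$ replaced by $\ii t$.

For the last assertion, consider absolutely convergent integrals
\[
\mathcal Lg(t)=\int_0^\infty g(v)e^{-\pi t^2v^2}dv
\]
with $g$ real analytic on $\R$. On each line through the origin, $v=\pm\sqrt{F-c}$ is a global analytic coordinate, which depends analytically on the line. In polar coordinates, $e^{\pi ct^2}\Phi(t)$ is therefore a finite sum of terms $t^j\mathcal Lg$. This also holds for $l=0$, since $t^{-1}=2\mathcal L1$.

Multiplying $\mathcal Lg$ by $2\mathcal L1$ and using polar coordinates in the plane gives
\[
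t^{-1}\mathcal Lg=\mathcal L\tilde g,\qquad \tilde g(v)=2v\int_0^{\pi/2}g(v\cos u)\,du ,
\]
and $\tilde g$ is again analytic. So the difference of our two Laplace integrals is $t^je^{-\pi ct^2}\mathcal Lg$ for a single $j$ and $g$. Its asymptotic expansion vanishes. By Watson's lemma the Taylor series of $g$ at $0$ vanishes, and so $g=0$.
\end{proof}

\subsection{Passage to the compact dual}
Put $c=\|\beta\|$. The form $\varpi_*\psi(x)$ is invariant, and $\vol_\fn\wedge\varpi_*\psi(x)$ transforms under $K_x$ by $o$. The same is true of $\fs_x$. So it suffices to compare their products with each $\eta\in\wedge^{\dim D-d}\fp_x^*$ that transforms under $K_x$ by $o\cdot\det_\fp$. We regard $\eta$ as a closed invariant form on both $D_x$ and $\check D_x$.

By \eqref{eq:T} and \eqref{eq:cosh},
\[
\Phi(t)=\frac{\varpi_*\psi(tx)\wedge\eta}{\vol_{\fp_x}}=\int_\fn\frac{T_\xi^*\psi(te^{-\xi}x)\wedge\eta}{\vol_\fp}\,d\xi
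\]
is a Laplace integral. Let $\alpha$ be any test form on $\check D$ that is closed near $\check D_x$ and restricts to $\eta$. We claim that
\begin{equation}\label{eq:J}
J(t):=\int_{\check D}\check\psi(tx)\wedge\alpha\ \equiv\ \ii^{-\deg P}\vol(\check D_x)\,\check\Phi(t).
\end{equation}
The form $\check\psi(tx)$ is a polynomial in $t$ times $e^{\pi t^2f_x}$, and $f_x<c$ off $\check D_x$. So modulo $\equiv$ only a small tube around $\check D_x$ contributes. If $\alpha=\varpi^*\eta$ on the tube, \eqref{eq:J} is the expression of $J$ in tubular coordinates. Any other $\alpha$ differs from such a form by an exact form and a form supported off $\check D_x$. Since $\check\psi$ is closed, the claim follows.

Now suppose $x=x_\beta$. By \eqref{eq:cos}, $\Psi(t)=W_{t^2\beta}(\psi)$ is a Laplace integral too. The function $\langle y',\beta\rangle$ on $Y$ attains its maximum $c$ exactly on $Y_\beta$. Hence
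\begin{equation}\label{eq:Psi}
\check\Psi(t)\equiv\int_Y|\tau_\psi(y')|\,e^{\pi t^2\langle y',\beta\rangle}dy'\qquad\text{if $\tau_\psi\ge0$ near $H_\beta$.}
\end{equation}
Put $\sigma=\int_{\check D_x}\check\fs_x\wedge\eta$. Theorem \ref{thm:local} follows once we show, for $\psi$ in a spanning set of $\E$, that
\begin{equation}\label{eq:goal}
J\equiv\sigma\check\Psi\ \text{ if }x=x_\beta,\qquad J\equiv0\ \text{ if $\beta$ is not admissible}.
\end{equation}
Indeed, in the second case \eqref{eq:J} and Lemma \ref{lem:laplace} give $\Phi=0$. In the first case they give
\[
\Phi=\ii^{\,\deg P+\dim\fn'-\dim\fn}\,\frac{\sigma}{\vol(\check D_x)}\,\Psi .
\]
The exponent is $d-\dim\fn-\dim Y_\beta$, as in \eqref{eq:s}, and we set $t=1$.

\subsection{The non-orthogonal groups}\label{ss:global}
We first prove \eqref{eq:goal} when $\chi\ge0$ and $\eta$ extends to a $\check G$-invariant form $\alpha$. Then $\delta_w(\alpha)$ is constant on the $\check G\times L$-orbit $\Omega$. For $\psi=\varphi^h$ we have $\tau_\psi\ge0$, and Proposition \ref{prop:crofton} gives
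\[
J(t)=\delta_w(\alpha)\int_Y\tau_\psi(y')\,e^{\pi t^2\langle y',\beta\rangle}dy' .
\]
If $x=x_\beta$, take $w$ to be a completion. Then $\delta_w(\alpha)=\sigma$, and \eqref{eq:Psi} applies. If $\beta$ is not admissible, then $\langle y',\beta\rangle<c$ on $Y$, since equality would put an $H$-translate of $x$ in $\V_+$. So $J\equiv0$.

If $G$ is not orthogonal, both assumptions always hold. To extend $\eta$, it suffices that $H^*(\check D)\to H^*(\check D_x)$ be surjective, because the cohomology of a compact symmetric space is its space of invariant forms. For $\Sp(2n,\C)$ the inclusion $\check D_x\subset\check D$ is the standard $\Sp(n')\subset\Sp(n)$, for which surjectivity is classical. In the other four cases $\check D_x$ is a subcomplex of a Schubert decomposition with cells of even dimension only.

\subsection{The orthogonal groups: admissible $\beta$}
Here $\eta$ need not extend to an invariant form, so we localize the argument. Let $x=x_\beta$ and $\alpha=\rho\,\varpi^*\eta$, where $\rho$ is a $\check G_x$-invariant cutoff equal to $1$ near $\check D_x$.

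\begin{lemma}\label{lem:const}
We have $\delta_w(\alpha)=\sigma$ for all $w\in\Omega$ close enough to $x$.
\end{lemma}

\begin{proof}
By compactness, $\check D_w$ lies in any given neighborhood of $\check D_x$ once $w$ is close to $x$. As $\alpha$ is closed there, $\delta_w(\alpha)$ is constant along paths in $\Omega$ that stay near $x$. It is also $\check G_x$-invariant, and it equals $\sigma$ on completions.

Choosing a point of $\check D_w$, write $w=ge^{\ii\xi}w'$ with $g\in\check G_x$, $\xi\in\fn$ small and $w'\in\V_+$ near $x$. Then $\delta_w(\alpha)=\delta_{w'}(\alpha)$. Write $w'$ in blocks $w'_{ij}$ for the decompositions $U\oplus U^\perp$ and $(\ker\beta)^\perp\oplus\ker\beta$. The block $w'_{11}$ is invertible, and $w'$ is injective if and only if $w'_{22}-w'_{21}(w'_{11})^{-1}w'_{12}$ is. Move $w'_{11}$, $w'_{12}$ and $w'_{21}$ linearly to the corresponding blocks of $x$, keeping this Schur complement fixed. This path stays near $x$ and joins $w'$ to a completion.
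\end{proof}

Let $\psi=\varphi^h$ with $h$ near $1$. These forms span $\E$, because $H\cap L$ meets every component of $H$ and acts on $\varphi$ by signs. The measure $\nu$ is homogeneous, say of degree $e$. By Proposition \ref{prop:crofton},
\[
J(t)-\sigma\int_Y|\tau_\psi|\,e^{\pi t^2\langle y',\beta\rangle}dy'=t^e\int_\Omega\big(\delta_w(\alpha)-\sigma\big)\,\gamma(tw,txh)\,d\nu(w).
\]
The factor $\delta_w(\alpha)-\sigma$ is bounded, and by Lemma \ref{lem:const} it vanishes on a neighborhood of $x$. Outside that neighborhood, and for $h$ close enough to $1$,
\[
|\gamma(tw,txh)|\le e^{\pi t^2(c-Q(w-x))} .
\]
So the right side is $\equiv0$. If $\sigma=0$, this proves \eqref{eq:goal}. If $\sigma\ne0$, Lemma \ref{lem:sign} shows that $\tau_\psi\ge0$ near $H_\beta$, and \eqref{eq:goal} follows from \eqref{eq:Psi}.

\subsection{The orthogonal groups: non-admissible $\beta$}
Now $G=\rO(p,q)$. Write $U=U_+\oplus U_-$ according to the eigenspaces of $\vartheta$, with dimensions $r'$ and $s'$. By symmetry we may assume $r'>r$. Then $s'<s$.

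Suppose first that $s<q$. In the Grassmannian $\check D$ of $q$-planes in Euclidean space,
\[
\check D_x=\{z:U_-\subset z\subset U_+^\perp\},\qquad \check D_w=\{z:W_-\subset z\subset W_+^\perp\},
\]
where $W_+$ and $W_-$ depend on $w$ and have dimensions $r$ and $s$. Near $\check D_x$ we have the retraction
\[
\varpi'(z)=U_-\oplus\mathrm{pr}_{U^\perp}(z\cap U_-^\perp).
\]
Its differential on $\mathrm{Hom}(z,\R^{p+q}/z)$ has the form $T\mapsto\pi_2T\pi_1$, where $\pi_2$ has rank at most $p-r'$. The tangent space of $\check D_w$ is $\mathrm{Hom}(z/W_-,W_+^\perp/z)$. Here $z/W_-\neq0$ and $\dim W_+^\perp/z=p-r>p-r'$. So $\varpi'|_{\check D_w}$ is nowhere an immersion. For $\alpha=\rho\,\varpi'^*\eta$ we get $\delta_w(\alpha)=0$ for every $w\in\Omega$, and $J=0$ by \eqref{eq:crofton}.

Suppose next that $s=q$. Then $\eta$ has degree $0$, and $o\cdot\det_\fp$ is the character $\det^{p-r}$ of the factor $\rO(q)$ of $K$. If $p-r$ is odd, this character is nontrivial on $\rO(q-s')\subset K_x$, so $\eta=0$. If $p-r$ is even, then $\eta$ is a constant and $\chi\ge0$, so Section \ref{ss:global} applies. This completes the proof of Theorem \ref{thm:local}. \qed

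\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ have non-degenerate span. Translating by $G$ and $H$, Theorem \ref{thm:local} shows that $\delta_{D_x}\wedge\varpi_*\psi(x)$ equals $W_\beta(\psi)Z(x)$ if $\beta$ is admissible, and vanishes otherwise. The first assertion now follows from Proposition \ref{prop:thom}.

Apply this assertion to the set $\Lambda_\beta a$ and to $\psi=\omega(k')\varphi\in\E$. It remains to compare $Z(xa)$ with $Z(x)$. The two vectors have the same span $U$, and up to sign $\fs_x$ depends only on $U$. Hence $Z(xa)=\pm g_*Z(x)$ for some $g$ in the identity component of the isometry group of $U$. In cases A, B and C the sign is $+$, since all orientations are complex.

A path from $1$ to $g$ commutes with $G_x$ and gives a homotopy between the two currents. Transport it by $G$ to all $x$ with Gram matrix $\beta$ and non-degenerate span. The sign is then independent of $x$. The function $f_x$ is uniformly bounded on these homotopies, so their sum over $\Lambda_\beta$ is locally finite. This proves \eqref{eq:kappa}.

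Finally, $\theta$ converges absolutely and locally uniformly. So the expansion converges after pairing with any compactly supported closed form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
(1) We may assume that $\beta$ is standard. If $\chi\ge0$, take $\psi=\int_H\varphi^h\,dh$. Then $\tau_\psi$ is a positive constant, so $W_\beta(\psi)>0$. If $H_\beta\subset L$ and $\chi=1$ on $H_\beta$, then $\tau_\varphi(he^{\ii\zeta})=\chi(\cos\zeta)>0$, so $W_\beta(\varphi)>0$. The second case includes all non-degenerate $\beta$, for which $H_\beta=1$. By Lemma \ref{lem:sign}, these two cases cover the hypotheses. The statement about $\kappa$ follows, since the $\tilde K'$-translates of $\varphi$ span $\E$.

(2) The description of $\chi$ and the Cayley transform show that $\tau_\varphi=\Pi|_Y$. So for $\psi\in\E$, the function $\tau_\psi$ is the restriction of a linear combination $\Pi_\psi$ of $H$-translates of $\Pi$. For standard $\beta$ put
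\[
I(t)=\int_Y\tau_\psi(y')\,e^{\pi t\langle y',\beta\rangle}dy'=\big(\Pi_\psi(\pi^{-1}\nabla)\,\mathcal F\big)(t\beta),\qquad \mathcal F(b)=\int_Ye^{\pi\langle y',b\rangle}dy' .
\]
Here $\fb\cong\fh$ and $Y$ is an adjoint orbit. Harish-Chandra's formula \cite{HC} states that, for $b$ regular in a Cartan subalgebra $\mathfrak t$,
\begin{equation}\label{eq:HC}
\mathcal F(b)=\sum_{y'\in Y\cap\mathfrak t}\frac{e^{\pi\langle y',b\rangle}}{\Delta_{y'}(b)},
\end{equation}
where each $\Delta_{y'}$ is a constant times a product of $\frac12\dim Y$ roots.

At regular points of $\mathfrak t$, the derivatives of the eigenvalues of $b$ are rational functions whose denominators are products of roots. So $\Pi_\psi(\pi^{-1}\nabla)\mathcal F$ is, on $\mathfrak t$, a combination of the same exponentials with such functions as coefficients. Choose $\mathfrak t\ni\beta$ and a regular $b'\in\mathfrak t$. Put $b=t(\beta+\varepsilon b')$ and take the constant term in $\varepsilon$. We find that $I(t)$ is a finite sum of exponentials with Laurent polynomial coefficients.

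Let $R(t)$ be the coefficient of $e^{\pi t\|\beta\|}$. By \eqref{eq:Psi} and linearity, $\check\Psi(t)\equiv e^{\pi t^2\|\beta\|}R(t^2)$. Lemma \ref{lem:laplace}, comparing $\Psi$ with an integral of dimension $0$, gives
\begin{equation}\label{eq:closed}
W_{t\beta}(\psi)=(-1)^{\dim\fn'/2}\,e^{-\pi t\|\beta\|}R(-t).
\end{equation}
The function $R$ is bounded as $t\to\infty$, so it is a polynomial in $1/t$.

Now let $\beta$ be non-degenerate. The quadratic term $2|x\zeta|^2$ of \eqref{eq:cos} has as eigenvalues the factors of $\Delta(\beta)$, each occurring twice. So if $\beta$ is also regular, the dominant term of \eqref{eq:HC} near $\beta$ is $e^{\pi\|b\|}/\Delta(b)$. Thus
\[
e^{\pi t\|\beta\|}R(t)=t^{-\dim Y/2}\;\Pi_\psi\Big(\frac{\nabla_\beta}{\pi t}\Big)\frac{e^{\pi t\|\beta\|}}{\Delta(\beta)} .
\]
Put $t=-1$ and use \eqref{eq:closed}. This gives the stated formula, with $\psi$ and $\Pi_\psi$ in place of $\varphi$ and $\Pi$. It extends to all non-degenerate standard $\beta$ by continuity, and to all non-degenerate admissible $\beta$ by $H$-equivariance.
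\end{proof}

\begin{remark}
In case B, Shi works with the full group $\rO(m,m)$. On the complement of $\SO(m,m)$ the class $[\theta(g')]$ is zero, so our theorems determine his series everywhere.

To see this, recall from \cite[Appendix]{Shi} that $\varphi$ lies in the constituent $E_+\boxtimes E_+^*$ of the $\rO(m)\times\rO(m)$-module $(E_+\oplus E_-)\boxtimes(E_+\oplus E_-)^*$. Here $E_\pm$ are inequivalent irreducible representations of $\SO(m)$. If $\det k'=-1$, then $\omega(k')\varphi$ lies in $\E'=(E_+\boxtimes E_-^*)\oplus(E_-\boxtimes E_+^*)$. Evaluation at $0$ is invariant under the diagonal $\SO(m)$, so it vanishes on $\E'$.

For an invariant form $\alpha$, consider the functions $x\mapsto\int_{\check D}\check\psi(x)\wedge\alpha$ with $\psi\in\E'$. They are entire and $\check G$-invariant, they vanish at $0$, and their span is stable under the operators \eqref{eq:kprime}. If the span were nonzero, a Taylor term of least degree in it would be killed by every $Q_b(\nabla)$. Such a term is orthogonal, for the Fischer inner product, to all multiples of the $Q_b$. But it is itself a polynomial in the $Q_b$ of positive degree, a contradiction. So $J=0$ in \eqref{eq:J}, and Lemma \ref{lem:laplace} and Proposition \ref{prop:thom} give the claim.
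\end{remark}

\end{document}
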